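\documentclass{amsart}
\usepackage{amssymb, hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title{Inhomogeneous manifolds in which every point sounds the same}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang, Wyman, and Xi proved that a closed surface whose pointwise Weyl counting function does not depend on the point is homogeneous. We show that this fails in every dimension $n\ge 9$, on manifolds that are not even locally homogeneous and whose isometry groups have dimension at most $11$. We also find simply connected examples, and a deformation which destroys homogeneity without changing the sound at any point. In the other direction, we extend their theorem to locally symmetric spaces and manifolds without conjugate points in all dimensions, and to locally homogeneous three-manifolds.
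\end{abstract}

\maketitle

\section{Introduction}

Suppose you walk around a manifold, clapping as you go, and the echo never changes. Can you conclude that the manifold looks the same from every point?

To make this precise, let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\geq 2$, and let $e_1,e_2,\ldots$ be an orthonormal basis of $L^2(M)$ with $\Delta_g e_j=-\lambda_j^2e_j$. The \emph{pointwise Weyl counting function} is
\[
N_x(\lambda)=\sum_{\lambda_j\le\lambda}|e_j(x)|^2 .
\]
Knowing $N_x$ is equivalent to knowing the heat kernel $e^{t\Delta_g}(x,x)$ for all $t>0$. It is also equivalent to knowing $\cos(t\sqrt{-\Delta_g})(x,x)$, the signal heard at $x$ after a clap at $x$. We say that \emph{every point of $M$ sounds the same} if $N_x=N_y$ for all $x,y\in M$. This certainly happens when $M$ is \emph{homogeneous}, that is, when its isometry group is transitive.

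The echolocation problem of Wyman and Xi \cite{WX} asks whether $N_x$ determines $x$ up to isometry. Wang, Wyman, and Xi singled out its extreme case.

\begin{question}[\cite{WWX}]\label{q}
If every point of $M$ sounds the same, is $M$ homogeneous?
\end{question}

The main theorem of \cite{WWX} is that the answer is yes for $n=2$. Echolocation holds for generic metrics \cite{WX}, but not for all metrics. Dixon, Miah, Safronov, Snyder, Vakaryuk, and Wyman \cite{DMS} found two inequivalent points which sound the same in a triangle. Fan, Kong, and Xi \cite{FKX} then found such pairs on closed hyperbolic surfaces and on lens spaces. These constructions concern special pairs of points and leave Question \ref{q} open. We show that its answer is no.

\begin{theorem}[Main Theorem]\label{thm: main}
For every $n\ge9$ there is a closed real-analytic Riemannian $n$-manifold in which every point sounds the same, but on which $|\Ric|^2$ is not constant and whose isometry group has dimension at most $11$.
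\end{theorem}

These manifolds are not locally homogeneous, and the orbits of their isometry groups have codimension at least $n-11$. The same method shows that several natural extra hypotheses do not help.

\begin{theorem}[Further examples]\label{thm: further}\leavevmode
\begin{enumerate}
\item For $n=13$ and every $n\ge15$, there is a simply connected closed $n$-manifold of positive Ricci curvature in which every point sounds the same, but which is not locally homogeneous. Its metric can be taken arbitrarily $C^\infty$-close to a product of round spheres.
\item For every $n\ge12$, there is a locally homogeneous closed $n$-manifold in which every point sounds the same, but which is not homogeneous.
\item There is a real-analytic family $g_s$, $0\le s\le\pi/4$, of pairwise non-isometric metrics on $S^7\times T^3$ for which $N_x$ depends on neither $x$ nor $s$. The metric $g_0$ is homogeneous, and no $g_s$ with $s>0$ is locally homogeneous.
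\end{enumerate}
\end{theorem}

On the other hand, the theorem of \cite{WWX} does extend to three large classes of manifolds.

\begin{theorem}[Rigidity]\label{thm: rigidity}
Suppose every point of $M$ sounds the same. Then $M$ is homogeneous in each of the following cases.
\begin{enumerate}
\item $M$ has no conjugate points. In this case $M$ is a flat torus.
\item $M$ is locally symmetric.
\item $M$ is locally homogeneous and $n=3$.
\end{enumerate}
\end{theorem}

The heat expansion forces a surface in which every point sounds the same to have constant curvature, so case (2) contains the theorem of \cite{WWX}. We do not settle Question \ref{q} for arbitrary metrics in dimensions $3\le n\le 8$.

Our examples draw on the theory of isospectral manifolds. Comparing Laplacians on torus bundles one character at a time is Gordon's method \cite{Gordon}, which we use in a form close to Schueth's \cite{Schueth2}. The closest earlier construction is due to Szab\'o \cite{Szabo}, who used Clifford modules to produce isospectral pairs of metrics on products of a sphere with $T^3$, one homogeneous and the other not. Replacing $T^2$ by $S^3\times S^3$ to gain simple connectivity is an idea from \cite{Schueth1}. Our observation is that this circle of ideas can control the spectral projections at every point of a single manifold.

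\section{The strategy of proof for Theorem \ref{thm: main}}\label{sec: strategy}

We will split $L^2(M)$ into subspaces invariant under $\Delta_g$, and arrange that on each subspace the Laplacian commutes with a transitive group of diffeomorphisms. This makes $N_x$ constant in $x$. The group will change from one subspace to the next, so it need not consist of isometries.

Let $\pi:M\to B$ be a principal bundle with group $T^k=\R^k/2\pi\Z^k$ over a closed Riemannian manifold $(B,h)$. Let $Z_1,\dots,Z_k$ be the vector fields generating the action. A connection $\theta=(\theta_1,\dots,\theta_k)$ determines a metric
\begin{equation}\label{eq: metric}
g=\pi^*h+\theta_1^2+\dots+\theta_k^2 .
\end{equation}
For $\mu\in\Z^k$ we put $\theta_\mu=\sum_j\mu_j\theta_j$ and
\[
\mathcal H_\mu=\{u\in L^2(M): u(z\cdot x)=e^{i\mu\cdot z}u(x)\text{ for }z\in T^k\}.
\]
The torus acts by isometries, so $\Delta_g$ preserves the decomposition $L^2(M)=\bigoplus_\mu\mathcal H_\mu$. Hence $N_x=\sum_\mu N_x^{\theta,\mu}$, where $N_x^{\theta,\mu}$ is the pointwise counting function formed from an eigenbasis of $\mathcal H_\mu$.

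\begin{definition}
An \emph{automorphism} of the bundle is a $T^k$-equivariant diffeomorphism of $M$ which covers an isometry of $(B,h)$. The connection $\theta$ is \emph{homogeneous in each direction} if, for each $\mu\in\Z^k$, the automorphisms preserving $\theta_\mu$ act transitively on $M$.
\end{definition}

\begin{lemma}\label{lem: sound}
Let $\theta,\theta'$ be connections, let $\mu\in\Z^k$, and let $\Phi$ be an automorphism with $\Phi^*\theta'_\mu=\theta_\mu$. Then $N_x^{\theta,\mu}=N_{\Phi(x)}^{\theta',\mu}$ for all $x$. In particular, if $\theta$ is homogeneous in each direction, then every point of $(M,g)$ sounds the same.
\end{lemma}

\begin{proof}
In a local trivialization, the volume measure of \eqref{eq: metric} is the product of that of $h$ with $dz$. It is therefore independent of the connection and preserved by $\Phi$. So $u\mapsto u\circ\Phi$ is a unitary map of $\mathcal H_\mu$.

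If $u\in\mathcal H_\mu$ is smooth, the form $du-iu\theta_\mu$ vanishes on vertical vectors, and
\[
|du|_g^2=|du-iu\theta_\mu|_h^2+|\mu|^2|u|^2 .
\]
The right side involves the connection only through $\theta_\mu$. Thus $u\mapsto u\circ\Phi$ carries the Dirichlet form of $\theta'$ on $\mathcal H_\mu$ to that of $\theta$. It therefore carries an orthonormal eigenbasis to an orthonormal eigenbasis, which proves the first claim. For the second, take $\theta'=\theta$ and sum over $\mu$.
\end{proof}

To detect inhomogeneity, we need a quantity which sees two directions at once. Write $d\theta_j=\pi^*\Omega_j$, and define symmetric tensors on $B$ by
\[
S_j(X,Y)=\langle\iota_X\Omega_j,\iota_Y\Omega_j\rangle_h .
\]
All inner products of tensors below are full contractions.

\begin{lemma}\label{lem: ricci}
If $\theta$ is homogeneous in each direction, then there is a constant $C$ such that
\[
|\Ric_g|^2=C+\frac12\sum_{i<j}\langle S_i,S_j\rangle_h\circ\pi .
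\]
\end{lemma}

\begin{proof}
The fibers are flat and totally geodesic. For horizontal $X,Y$, O'Neill's formulas \cite[Chapter 9]{Besse} read
\begin{gather*}
\Ric_g(Z_i,Z_j)=\tfrac14\langle\Omega_i,\Omega_j\rangle,\qquad
\Ric_g(X,Z_j)=\tfrac12\delta\Omega_j(X),\\
\Ric_g(X,Y)=\Ric_h(X,Y)-\tfrac12\textstyle\sum_jS_j(X,Y).
\end{gather*}
Each form $\sum_j\mu_j\Omega_j$ is preserved by a transitive group of isometries of $B$. Hence the functions
\[
|\Ric_h|^2,\quad \langle\Ric_h,S_j\rangle,\quad |S_j|^2,\quad|\delta\Omega_j|^2,\quad|\Omega_j|^2,\quad|\Omega_i+\Omega_j|^2
\]
are constant, and by polarization so is $\langle\Omega_i,\Omega_j\rangle$. The only other terms in $|\Ric_g|^2$ are those in the statement.
\end{proof}

In Sections \ref{sec: sphere} and \ref{sec: deformation} we apply these lemmas over $S^7$. The reason for this choice is that two anticommuting complex structures on $\R^8$ are preserved by a group transitive on $S^7$, while three need not be. Sections \ref{sec: symmetric} and \ref{sec: three} contain the proof of Theorem \ref{thm: rigidity}.

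\section{Torus bundles over seven-spheres}\label{sec: sphere}

In this section we prove Theorem \ref{thm: main} and the first two parts of Theorem \ref{thm: further}.

Fix skew-symmetric operators $J_0,\dots,J_5$ on $\R^8$ with
\[
J_iJ_j+J_jJ_i=-2\delta_{ij}I.
\]
For example, take left multiplication by six orthonormal imaginary octonions. For a skew-symmetric $J$, let $\eta_J$ be the one-form on the unit sphere $S^7$ given by $\eta_J(X)=\langle Jp,X\rangle$ for $X\in T_pS^7$, and write $\eta_j=\eta_{J_j}$. We have $A^*\eta_{AJA^{-1}}=\eta_J$ for $A\in O(8)$.

A \emph{quaternionic pair} is a pair of anticommuting orthogonal complex structures on $\R^8$. Such a pair identifies $\R^8$ isometrically with the quaternionic plane. Consequently, any two quaternionic pairs are conjugate in $O(8)$. Moreover, the centralizer of a pair in $O(8)$ is a copy of $Sp(2)$, and it acts transitively on $S^7$.

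Let $h_0$ be the round metric on $S^7$. Fix $c>0$ and consider the Berger metric $h_c=h_0+c\,\eta_0^2$. Given $m\ge1$ and $k\ge2$, set
\[
B=(S^7,h_c)^m,\qquad M_{m,k}=B\times T^k,\qquad r=\min(k,5).
\]
Choose $\epsilon_1,\dots,\epsilon_r>0$, and give $M_{m,k}$ the metric \eqref{eq: metric} with
\[
\theta_j=dz_j+\epsilon_j\sum_{a=1}^m\eta_j^{(a)}\quad(j\le r),\qquad \theta_j=dz_j\quad(j>r).
\]
Here the superscript denotes pullback from the $a$-th sphere, whose points we write as $p_a$.

\begin{lemma}\label{lem: example}
Every point of $M_{m,k}$ sounds the same. Moreover, for some constant $C$,
\begin{equation}\label{eq: ricci}
|\Ric_g|^2=C+\frac{16c}{1+c}\sum_{a=1}^m\ \sum_{1\le i<j\le r}\epsilon_i^2\epsilon_j^2\,\tau_{ij}(p_a)^2,
\end{equation}
where the function $\tau_{ij}(p)=\langle J_0J_iJ_jp,p\rangle$ on $S^7$ has range $[-1,1]$.
\end{lemma}

\begin{proof}
We have $\theta_\mu=\mu\cdot dz+\sum_a\eta_J^{(a)}$ with $J=\sum_{j\le r}\mu_j\epsilon_jJ_j$. This $J$ is a scalar multiple, possibly zero, of an operator $J'$ for which $(J_0,J')$ is a quaternionic pair. The centralizer $Sp(2)$ of this pair preserves $h_c$ and $\eta_J$. So $Sp(2)^m\times T^k$ is a transitive group of automorphisms preserving $\theta_\mu$, and Lemmas \ref{lem: sound} and \ref{lem: ricci} apply.

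The tensors $S_j$ vanish for $j>r$ and split as direct sums over the spheres, so we may compute with $m=1$. Put $\kappa=c/(1+c)$. For a covector $\beta$ at $p$,
\[
|\beta|_{h_c}^2=|\beta|_{h_0}^2-\kappa\,\beta(J_0p)^2 .
\]
Since $\Omega_j(X,Y)=2\epsilon_j\langle J_jX,Y\rangle$, we obtain
\[
S_j=4\epsilon_j^2\,(h_0-\eta_j^2-\kappa\,\zeta_j^2),\qquad \zeta_j=\eta_{J_0J_j}.
\]
The forms $\eta_j$ and $\zeta_j$ with $j\ge 1$ vanish on $J_0p$, so their inner products are the same for $h_c$ as for $h_0$. They have unit length, and for $i\ne j$,
\[
\langle\eta_i,\eta_j\rangle=\langle\zeta_i,\zeta_j\rangle=0,\qquad
\langle\eta_i,\zeta_j\rangle=-\langle\zeta_i,\eta_j\rangle=\tau_{ij}.
\]
It follows that
\[
\langle S_i,S_j\rangle_{h_c}=16\epsilon_i^2\epsilon_j^2\big(6+(1+c)^{-2}-2(1+\kappa)+2\kappa\,\tau_{ij}^2\big),
\]
which gives \eqref{eq: ricci}.

Finally, $J_0J_iJ_j$ is a symmetric involution, and it anticommutes with $J_l$ for $l\notin\{0,i,j\}$. Its eigenvalues $1$ and $-1$ therefore both have multiplicity four, and $\tau_{ij}$ has range $[-1,1]$.
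\end{proof}

Next we count the symmetries.

\begin{lemma}\label{lem: killing}
The isometry group of $M_{m,k}$ has dimension $k$ if $k\ge5$, and dimension at most $k+6m$ in general.
\end{lemma}

\begin{proof}
Let $\xi_j$ be the vector field $(J_jp_1,\dots,J_jp_m)$ on $B$, regarded as a field on $B\times T^k$. The field $g$-dual to $dz_j$ is
\[
W_j=(1+m\epsilon_j^2)Z_j-\epsilon_j\xi_j\quad(j\le r),\qquad W_j=Z_j\quad(j>r).
\]
The volume form of $g$ is a constant multiple of the standard one on $(S^7)^m\times T^k$. Hence $W_j$ is divergence-free, and $dz_j$ is harmonic.

Let $V$ be a Killing field. Its flow acts trivially on cohomology, so it preserves harmonic forms. Thus $dz_j(V)$ is constant and $[V,W_j]=0$ for each $j$. For distinct $i,j\le r$, the identity $[J_i,[J_i,J_j]]=-4J_j$ gives
\[
[W_i,[W_i,W_j]]=4\epsilon_i^2\epsilon_j\,\xi_j .
\]
Since $r\ge2$, the field $V$ commutes with $\xi_1,\dots,\xi_r$, and hence with every $Z_j$. After subtracting a constant combination of the $Z_j$, we may assume that $V$ is a vector field on $B$. It preserves $g$ and each $\theta_j=g(Z_j,\cdot)$, so it is a Killing field of $B$.

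A Killing field of a compact Riemannian product is a sum of Killing fields of the factors. The Killing fields of the Berger sphere form the algebra $\mathfrak u(4)$ of skew-symmetric operators commuting with $J_0$. Therefore $V=(A_1p_1,\dots,A_mp_m)$, where each $A_a$ is skew-symmetric and commutes with $J_0,\dots,J_r$.

The Clifford algebra on six generators is the full algebra of real $8\times8$ matrices, so $A_a=0$ if $r=5$. In general, $A_a$ preserves the two eigenspaces of $J_0J_1J_2$. These are quaternionic lines for the pair $(J_0,J_1)$, so $A_a$ lies in a fixed copy of $\mathfrak{sp}(1)\oplus\mathfrak{sp}(1)$, which has dimension six.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
For $n=9,10,11$, take $m=1$ and $k=n-7$. For $n\ge12$, write $n=7m+k$ with $m\geq 1$ and $5\le k\le11$. Every point of $M_{m,k}$ sounds the same by Lemma \ref{lem: example}, and its isometry group has dimension at most $11$ by Lemma \ref{lem: killing}.

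Choose $\epsilon_1=\epsilon_2=1$, and $\epsilon_j=1/3$ for $3\le j\le r$. In the inner sum of \eqref{eq: ricci}, the term $\tau_{12}^2$ takes both values $0$ and $1$. The other terms are nonnegative and total at most $6/9+3/81<1$. So $|\Ric_g|^2$ is not constant.
\end{proof}

In particular, the nine-dimensional example is simply $S^7\times T^2$ with the metric
\[
h_0+c\,\eta_0^2+(dz_1+\eta_1)^2+(dz_2+\eta_2)^2 .
\]

\begin{proof}[Proof of Theorem \ref{thm: further}(1)]
Two Hopf fibrations make $S^7\times S^3\times S^3$ a principal $T^2$-bundle over $(S^7,h_c)\times S^2\times S^2$, where the two-spheres have radius $1/2$. Let $\sigma_1,\sigma_2$ be the Hopf connections, and put $\theta_j=\sigma_j+\epsilon\eta_j$ with $\epsilon>0$. As in Lemma \ref{lem: example}, each $\theta_\mu$ is preserved by a transitive group $Sp(2)\times SU(2)\times SU(2)$. So every point sounds the same.

Each $S_j$ acquires an extra summand on the $j$-th two-sphere, which does not affect $\langle S_1,S_2\rangle$. Hence $|\Ric_g|^2=C+16\kappa\epsilon^4\tau_{12}^2$ is not constant. As $c,\epsilon\to0$, the metric converges smoothly to the product of unit spheres, so its Ricci curvature is eventually positive. This settles $n=13$. For $n\ge15$, take the product with a round $S^{n-13}$, and recall that heat kernels multiply under products.
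\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: further}(2)]
Take $M_{1,k}$ with $k=n-7\ge5$ and $\epsilon_1=\dots=\epsilon_5=1$. Every point sounds the same, and by Lemma \ref{lem: killing} the manifold is not homogeneous. It is the product of $M_{1,5}$ with a flat torus, so it suffices to show that the universal cover $S^7\times\R^5$ of $M_{1,5}$ is homogeneous.

The operators $\exp(tJ_iJ_j)$ with $1\le i<j\le5$ generate $\mathrm{Spin}(5)\cong Sp(2)$ in its spin representation. This group is transitive on $S^7$ and commutes with $J_0$. Write $J_v=\sum_{j=1}^5v_jJ_j$ for $v\in\R^5$. Each $A\in\mathrm{Spin}(5)$ satisfies $AJ_vA^{-1}=J_{\rho(A)v}$ for some $\rho(A)\in SO(5)$. The map $(p,z)\mapsto(Ap,\rho(A)z)$ preserves $h_c$ and pulls $\theta_{\rho(A)v}$ back to $\theta_v$, so it is an isometry of $S^7\times\R^5$. These maps and the translations in $z$ act transitively.
\end{proof}

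\section{Deforming a homogeneous metric}\label{sec: deformation}

We now prove Theorem \ref{thm: further}(3). Let $B=S^7\times S^1$ with the metric $h_0+d\phi^2$, and let $M=B\times T^2$. For $v\in\C^2=\R^4$, write $J_v=\sum_{j=1}^4v_jJ_j$ and $\eta_v=\eta_{J_v}$. Regard $\mu\in\Z^2$ as a complex number, and put
\[
f_\mu(\phi)=(\mu e^{i\phi}\cos s,\ \mu e^{-i\phi}\sin s),\qquad
\theta^s_\mu=\mu\cdot dz+\eta_{f_\mu(\phi)}.
\]
This is linear in $\mu$, so it defines a connection $\theta^s$. Let $g_s$ be the metric \eqref{eq: metric} of this connection.

When $s=0$, only $J_1$ and $J_2$ appear. Conjugation by $e^{tJ_1J_2/2}$ rotates their span through the angle $t$. Hence the entire connection $\theta^0$ is preserved by the maps
\[
(p,\phi,z)\mapsto(e^{tJ_1J_2/2}p,\ \phi+t,\ z).
\]
It is also preserved by $T^2$ and by the centralizer of $(J_1,J_2)$. So $g_0$ is homogeneous, and each $N_x^{\theta^0,\mu}$ is independent of $x$.

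For general $s$ we have $f_\mu(\phi)=u_\mu\cos\phi+v_\mu\sin\phi$, where
\[
u_\mu=(\mu\cos s,\ \mu\sin s),\qquad v_\mu=(i\mu\cos s,\ -i\mu\sin s).
\]
These vectors are orthogonal and have length $|\mu|$. For $\mu\ne0$, it follows that $|\mu|^{-1}(J_{u_\mu},J_{v_\mu})$ is a quaternionic pair. Some $A\in O(8)$, depending on $\mu$ and $s$, conjugates it to the corresponding pair at $s=0$. The automorphism $(p,\phi,z)\mapsto(Ap,\phi,z)$ then pulls $\theta^0_\mu$ back to $\theta^s_\mu$. For $\mu=0$ we take $A=I$. Thus $\theta^s$ is homogeneous in each direction, and by Lemma \ref{lem: sound}, $N_x$ depends on neither $x$ nor $s$.

It remains to compute $|\Ric_{g_s}|^2$. The tensors $S_1$ and $S_2$ correspond to $\mu=1$ and $\mu=i$. Fix one of these values and drop the subscripts. The curvature form is $2\langle J_f\,\cdot,\cdot\rangle+d\phi\wedge\eta_{f'}$, and $J_fJ_{f'}=J_uJ_v$. For $X\in T_pS^7$ we find
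\begin{gather*}
S(X,X)=4|X|^2-4\eta_f(X)^2+\eta_{f'}(X)^2,\\
S(X,\partial_\phi)=-2\langle J_uJ_vp,X\rangle,\qquad S(\partial_\phi,\partial_\phi)=1 .
\end{gather*}
We have $\langle\eta_v,\eta_w\rangle=\langle v,w\rangle$ for all $v,w\in\R^4$, and the Gram matrix of $f_1,f_1',f_i,f_i'$ does not depend on $\phi$. So only the mixed components contribute a nonconstant term to $\langle S_1,S_2\rangle$. By Lemma \ref{lem: ricci},
\[
|\Ric_{g_s}|^2=C_s+4\langle J_{v_i}J_{u_i}J_{u_1}J_{v_1}p,p\rangle .
\]
Expanding in the Clifford algebra, the product of these four operators is the sum of a scalar, a skew-symmetric operator, and
\[
\det(v_i,u_i,u_1,v_1)\,J_1J_2J_3J_4=\sin^2(2s)\,J_1J_2J_3J_4 .
\]
The operator $J_1J_2J_3J_4$ is a symmetric involution which anticommutes with $J_1$, so both $1$ and $-1$ are eigenvalues. We conclude that
\[
\max|\Ric_{g_s}|^2-\min|\Ric_{g_s}|^2=8\sin^2(2s).
\]
This is positive for $0<s\le\pi/4$ and strictly increasing on $[0,\pi/4]$. The proof of Theorem \ref{thm: further} is complete. \qed

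\section{Manifolds without conjugate points and locally symmetric spaces}\label{sec: symmetric}

For the rest of the paper we assume that every point of $M$ sounds the same. We write $M=\Gamma\backslash X$, where $X$ is the universal cover, and we let $d_\gamma(x)=d(x,\gamma x)$ be the displacement function of $\gamma\in\Gamma$.

We begin with the case closest to \cite{WWX}, where the lengths of geodesic loops can be read off from the wave kernel.

\begin{proof}[Proof of Theorem \ref{thm: rigidity}(1)]
Let $x\in X$ lie over $\bar x\in M$. In the absence of conjugate points, the Hadamard parametrix is valid on all of $X$ \cite{Berard}. For $\chi\in C_c^\infty((0,\infty))$ it gives, as $\lambda\to\infty$,
\begin{multline*}
\int e^{-it\lambda}\chi(t)\cos(t\sqrt{-\Delta_g})(\bar x,\bar x)\,dt\\
=c_n\lambda^{\frac{n-1}2}\sum_{\gamma\ne1}
\frac{e^{-i\lambda d_\gamma(x)}\chi(d_\gamma(x))}{d_\gamma(x)^{\frac{n-1}2}\,\Theta(x,\gamma x)^{\frac12}}+O(\lambda^{\frac{n-3}2}).
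\end{multline*}
Here $c_n\ne0$ depends only on $n$, and $\Theta>0$ is the volume density in normal coordinates. The computation for $n=2$ is carried out in \cite[Section 4]{WWX}.

Terms with the same displacement cannot cancel. So a number $t_0>0$ belongs to the discrete set $\{d_\gamma(x):\gamma\ne1\}$ exactly when the left side fails to be $o(\lambda^{(n-1)/2})$ for cutoffs $\chi$ supported arbitrarily near $t_0$. This set is therefore independent of $x$. Each $d_\gamma$ is continuous, so it is constant.

Conjugate elements of $\Gamma$ now have the same constant displacement, so every conjugacy class is finite. Since $\Gamma$ is finitely generated, its center has finite index, and $\Gamma$ has polynomial growth. Lebedeva's extension \cite{Lebedeva} of the theorem of Burago and Ivanov \cite{BI} says that a closed manifold without conjugate points whose fundamental group has polynomial growth is finitely covered by a flat torus. A Euclidean isometry of constant displacement is a translation, so $M$ is itself a flat torus.
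\end{proof}

When there are conjugate points, echoes may cancel. We avoid this by using the heat kernel $K_t$ of $X$, which is positive. From now on $M$ is locally homogeneous. Then $X$ is homogeneous by Singer's theorem \cite{Singer}, and in particular it is real-analytic.

\begin{lemma}\label{lem: heat}
Let $H$ be a group of isometries of $X$, and let $\Sigma\subset\Gamma\setminus\{1\}$ be nonempty. Suppose that $x\mapsto K_t(x,\gamma x)$ is $H$-invariant for all $t>0$ and all $\gamma\in\Gamma\setminus\Sigma$. Then $\ell_\Sigma=\min_{\gamma\in\Sigma}d_\gamma$ is $H$-invariant.
\end{lemma}

\begin{proof}
The sum $\sum_{\gamma\in\Gamma}K_t(x,\gamma x)$ is the heat kernel of $M$ on the diagonal, so it is independent of $x$. Hence $F_t(x)=\sum_{\gamma\in\Sigma}K_t(x,\gamma x)$ is $H$-invariant.

For $t\le1$ we have the Gaussian bound $K_t(x,y)\le Ct^{-n/2}e^{-d(x,y)^2/5t}$ of \cite{LY}. Also, the number of $\gamma$ with $d_\gamma(x)\le R$ grows at most exponentially in $R$. Taking $R=2\ell_\Sigma(x)$, we see that the terms with $d_\gamma(x)>R$ contribute $O(e^{-R^2/6t})$ to $F_t(x)$. To the finitely many other terms we apply Varadhan's formula $-4t\log K_t(x,y)\to d(x,y)^2$ \cite{Varadhan}. This gives
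\[
\lim_{t\to0}\big(-4t\log F_t(x)\big)=\ell_\Sigma(x)^2,
\]
and the lemma follows.
\end{proof}

Let $c_v$ denote the geodesic with initial vector $v$. We call $v$ an \emph{axis vector} of $\gamma$ if $c_v'(1)=d\gamma(v)$, or equivalently if $c_v(t+1)=\gamma c_v(t)$ for all $t$. If $\gamma\neq1$ and $d_\gamma$ attains its minimum $\ell$ at $x$, then $\gamma$ has an axis vector of length $\ell$ at $x$. Indeed, if a minimizing segment from $x$ to $\gamma x$ met its image under $\gamma$ in a corner, its midpoint would have smaller displacement.

\begin{lemma}\label{lem: axes}
Let $\Sigma\subset\Gamma\setminus\{1\}$ be nonempty. Suppose that each element of $\Gamma\setminus\Sigma$ commutes with some transitive group of isometries of $X$. Then there are $\gamma\in\Sigma$, $\ell>0$, and a nonempty open set $U\subset X$ such that $\gamma$ has an axis vector of length $\ell$ at every point of $U$.
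\end{lemma}

\begin{proof}
For $\gamma\notin\Sigma$, the function $K_t(x,\gamma x)$ is constant in $x$. By Lemma \ref{lem: heat}, $\ell_\Sigma$ is a constant $\ell>0$. The countably many closed sets $\{d_\gamma=\ell\}$, $\gamma\in\Sigma$, cover $X$. By Baire's theorem one of them contains a nonempty open set, and on it $d_\gamma$ attains its minimum.
\end{proof}

The next argument is close to Ozols's study of displacement functions on symmetric spaces \cite{Ozols}.

\begin{proof}[Proof of Theorem \ref{thm: rigidity}(2)]
Here $X$ is a simply connected symmetric space. By Wolf's theorem (\cite{Wolf}; see also the survey \cite{WolfSurvey}), $\Gamma\backslash X$ is homogeneous if every element of $\Gamma$ has constant displacement. So it suffices to show that every element of $\Gamma$ has a transitive centralizer in the isometry group of $X$. Suppose not, and apply Lemma \ref{lem: axes} to the set $\Sigma$ of elements for which this fails.

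The axis vectors of the resulting $\gamma$ form a real-analytic subset of $TX$, which is a countable union of submanifolds. Its projection to $X$ contains an open set. By Sard's theorem, one of these submanifolds projects submersively at some vector $v\in T_xX$. Varying $v$ in this submanifold, we obtain Jacobi fields $Y$ along $c_v$ with
\begin{equation}\label{eq: periodic}
Y(t+1)=d\gamma\,Y(t)
\end{equation}
and with $Y(0)\in T_xX$ arbitrary. We will extend each such $Y$ to a $\gamma$-invariant Killing field.

Let $\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition of the Lie algebra of the isometry group at $x$, with $\mathfrak p=T_xX$. In a parallel frame along $c_v$, the Jacobi equation is $Y''+RY=0$, where $R=-(\ad v)^2|_{\mathfrak p}$ is symmetric. If $RQ=0$, then $[v,Q]=0$. Indeed, $R$ preserves the de Rham factors, the bracket vanishes on the Euclidean factor, and on every other factor $\langle RQ,Q\rangle$ is a nonzero multiple of $|[v,Q]|^2$.

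Put $\mathfrak e=\mathfrak p\oplus[v,\mathfrak p]$. The Killing field $P+[v,Q]\in\mathfrak e$ restricts along $c_v$ to the Jacobi field with $Y(0)=P$ and $Y'(0)=RQ$. Restriction is therefore a bijection from $\mathfrak e$ to the space of Jacobi fields with $Y'(0)\in\operatorname{im}R$. Moreover, $\gamma=\exp(v)k$, where $k$ fixes $c_v$ pointwise. Both $\ad v$ and $\Ad k$ preserve $\mathfrak e$, so $\Ad\gamma$ does too.

A solution of \eqref{eq: periodic} is bounded, so its component in $\ker R$ is constant and $Y'(0)\in\operatorname{im}R$. Hence $Y$ is the restriction of a unique $V\in\mathfrak e$. By \eqref{eq: periodic}, $\Ad(\gamma)V$ has the same restriction, so $\Ad(\gamma)V=V$. As $V(x)=Y(0)$ is arbitrary, the centralizer of $\gamma$ has an open orbit. An open orbit of a group of isometries is also closed, so the centralizer is transitive. This contradicts $\gamma\in\Sigma$.
\end{proof}

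\section{Locally homogeneous three-manifolds}\label{sec: three}

We finish with Theorem \ref{thm: rigidity}(3). By part (2), we may assume that $X$ is not symmetric.

We recall the classification of such spaces \cite{Milnor, MP, Scott}. The isometry group of $X$ has dimension three or four. In the first case, its identity component $L$ acts simply transitively, and $L$ is unimodular because it contains a lattice. In the second case, $X$ is one of $SU(2)$, $\widetilde{SL}_2(\R)$, $\mathrm{Nil}$ with a left-invariant metric, and the group $L$ of left translations is the commutator subgroup of the identity component. Either way, $X=L$ carries a left-invariant metric, $L$ is normal in the isometry group, and $L$ is one of
\[
SU(2),\qquad\widetilde{SL}_2(\R),\qquad\mathrm{Nil},\qquad\mathrm{Sol},\qquad\widetilde E(2).
\]
In particular, every isometry has the form $x\mapsto a\,\sigma(x)$, where $a\in L$ and $\sigma$ is an automorphism acting orthogonally on the Lie algebra $\mathfrak l$.

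\subsection*{The simple groups and Nil}
Let $\Sigma$ be the set of elements of $\Gamma$ which do not commute with $L$. If $\Sigma$ is empty, then $L$ acts transitively on $M$ and we are done. Otherwise, take $\gamma=a\sigma$, $\ell$, and $U$ from Lemma \ref{lem: axes}.

Following \cite{Milnor}, write $[u,v]=\Lambda(u\times v)$ with $\Lambda$ symmetric. The operator $\Lambda$ is not scalar, since $X$ does not have constant curvature. The velocity of a geodesic, translated to $\mathfrak l$, satisfies Euler's equation $\dot v=\Lambda v\times v$. Let $\psi$ be its time-one map on the sphere $|v|=\ell$. Translating the axis vector at $x\in U$ to the identity gives a point $v$ of this sphere with
\begin{equation}\label{eq: euler}
\psi(v)=\sigma v,\qquad c_v(1)=x^{-1}a\,\sigma(x).
\end{equation}

The map $\psi$ is not an isometry of the sphere. If $\Lambda$ has three distinct eigenvalues, the middle eigendirection gives a hyperbolic fixed point. If $\Lambda$ has a double eigenvalue, $\psi$ rotates each circle of latitude by a nonzero constant times its height. So the first equation in \eqref{eq: euler} defines a proper analytic subset of the sphere, of dimension at most one. By the second equation, $x\mapsto x^{-1}a\,\sigma(x)$ has rank at most one on $U$. Differentiating this map, we find that the automorphism $\alpha=\Ad(a)\sigma=\Ad(\gamma)|_{\mathfrak l}$ satisfies
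\[
\operatorname{rank}(\alpha-I)\le1 .
\]

If $\mathfrak l$ is simple, an automorphism fixing a plane pointwise is the identity. To see this, note that the plane either generates $\mathfrak l$ or is spanned by two members $H,E$ of an $\mathfrak{sl}_2$-triple, and these determine the third. So $\gamma$ commutes with $L$, a contradiction.

If $L=\mathrm{Nil}$, then $\alpha$ acts by some $D\in O(2)$ on $\mathfrak l$ modulo its center, and by $\det D$ on the center. If $D\ne I$, at least two eigenvalues of $\alpha$ differ from $1$. So $D=I$. Then $\sigma$ is the identity, and $a$ is not central. Project $c_v$ to the plane $L/Z(L)$. The velocity of the projection rotates at a constant rate, proportional to the central component of $v$. If that component were nonzero, $\psi(v)=v$ would make the projection close up at time one, and $a$ would be central. So the projection is a straight line, and $v$ is determined by the image of $a$ in the plane. By \eqref{eq: euler}, $x^{-1}ax$ is constant on $U$. Hence $a$ is central, again a contradiction.

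\subsection*{Excluding Sol}
In the two remaining cases, $X=\R^2\times\R$ with a metric
\[
|e^{-zA}dw|^2+dz^2,
\]
where $A$ is traceless and invertible. The translations in $w$ form the commutator subgroup of $L$, so every isometry normalizes them. Each $\gamma\in\Gamma$ therefore has the form
\[
\gamma(w,z)=(Dw+b,\ \pm z+z_\gamma).
\]

For Sol, the eigenvalues of $A$ are real. Let $\Sigma$ be the set of $\gamma$ with $D\ne I$. By cocompactness, some $\gamma$ translates $z$ by $z_\gamma\ne0$. It belongs to $\Sigma$, because $e^{z_\gamma A}$ is not orthogonal. Elements outside $\Sigma$ commute with the translations in $w$, so Lemma \ref{lem: heat} shows that $\ell_\Sigma$ depends only on $z$. Since $\Sigma$ is invariant under conjugation, $\ell_\Sigma$ descends to $M$. It therefore attains its minimum $\ell>0$, and does so on a whole plane $z=z_0$. By Baire's theorem, some $\gamma\in\Sigma$ has an axis vector $v$ of length $\ell$ at $(w,z_0)$ for every $w$ in a nonempty open set.

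Identify the tangent spaces along this plane by translation. The momentum $\nu=\langle c_v',\cdot\rangle|_{\R^2}$ is constant along $c_v$, so the axis condition gives $\nu\circ D=\nu$. As $D\ne I$, this confines $\nu$ to a fixed line. Hence $v$ lies on a fixed great circle through $\pm\ell\,\partial_z$. On this circle, the height of $c_v(1)$ is an analytic function which takes both values $z_0\pm\ell$. It can equal the height of $\gamma(w,z_0)$ for only finitely many $v$. But $v$ determines the horizontal displacement $(D-I)w+b$, which then takes finitely many values on an open set. This forces $D=I$, a contradiction.

\subsection*{Excluding $\widetilde E(2)$}
Here the eigenvalues of $A$ are imaginary. We rescale the metric and change $w$ linearly so that $e^{zA}$ is rotation through the angle $z$. After a further rotation and dilation of $w$, and with $\mu\in\R^2=\C$, we have
\[
-\Delta\big(f(z)e^{i\mu\cdot w}\big)=(-f''+V_\mu f)\,e^{i\mu\cdot w},\qquad
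V_\mu=|\mu|^2+\beta e^{2iz}+\bar\beta e^{-2iz},
\]
where $\beta=\delta\bar\mu^2$. The constant $\delta$ is positive because $X$ is not flat.

The group $\Gamma\cap L$ has finite index in $\Gamma$, and it also preserves the flat metric $|dw|^2+dz^2$. By Bieberbach's theorem, it has a finite-index subgroup $\Gamma'$ consisting of translations of $(w,z)$. These translate $z$ by multiples of $2\pi$. Hence the translations in $w$ act on $\Gamma'\backslash X$ through a torus of isometries.

Let $\{e_j\}$ be an orthonormal basis of a single eigenspace of $M$, with eigenvalue $\lambda^2$. Lifting to $\Gamma'\backslash X$ and decomposing under the torus gives finite sums
\[
e_j=\sum_\mu f_{j\mu}(z)e^{i\mu\cdot w},\qquad f_{j\mu}''=(V_\mu-\lambda^2)f_{j\mu}.
\]
Each $|f_{j\mu}|^2$ has a period which is a multiple of $2\pi$. Since eigenfunctions separate the points of $M$, we can choose the eigenspace so that some $\mu\ne0$ occurs.

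By hypothesis $\sum_j|e_j|^2$ is constant. Averaging over the torus shows that $\sum_{j,\mu}|f_{j\mu}|^2$ is constant. We average further over translations of $z$ by $\pi\Z$, and collect the terms with the same $\beta$. This gives finitely many nonnegative $\pi$-periodic functions $\rho_\beta\not\equiv0$ with constant sum. Each is a sum of squares of real solutions of $f''=(V_\mu-\lambda^2)f$, and so
\[
\rho_\beta'''=4(V_\mu-\lambda^2)\rho_\beta'+2V_\mu'\rho_\beta .
\]
Writing $\rho_\beta=\sum_ma_m(\beta)e^{2imz}$, we obtain $a_0>0$ and
\begin{equation}\label{eq: recurrence}
-2m(m^2+|\mu|^2-\lambda^2)\,a_m=(2m-1)\beta\,a_{m-1}+(2m+1)\bar\beta\,a_{m+1}.
\end{equation}

If $\beta=0$, then $a_m=0$ for large $m$. Suppose $\beta\ne0$. For large $m$, \eqref{eq: recurrence} gives
\[
|a_m|\le Cm^{-2}\max(|a_{m-1}|,|a_{m+1}|),\qquad Cm^{-2}<1.
\]
Since $a_m\to0$, the maximum of $|a_l|$ over $l\ge m-1$ is attained, and by this inequality it is attained at $l=m-1$. Hence $|a_m|\le Cm^{-2}|a_{m-1}|$. If one of these coefficients vanished, so would all later ones, and running \eqref{eq: recurrence} backwards would give $a_0=0$. So we may divide \eqref{eq: recurrence} by $a_{m-1}$, and we find that $m^2a_m/a_{m-1}\to-\beta$. In terms of $b_m=(m!)^2a_m$, this says that
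\[
b_{m+l}(\beta)/b_m(\beta)\longrightarrow(-\beta)^l\qquad\text{as }m\to\infty,\text{ for each }l\geq0 .
\]

Let $q\ge1$ be the number of nonzero $\beta$ which occur. Since $\sum_\beta\rho_\beta$ is constant, $\sum_{\beta\ne0}b_m(\beta)=0$ for all large $m$. The $q\times q$ matrix with entries $b_{m+l}(\beta)/b_m(\beta)$, $0\le l<q$, is therefore singular for all large $m$. But it converges to a Vandermonde matrix with distinct nodes $-\beta$. This contradiction excludes $\widetilde E(2)$ and completes the proof of Theorem \ref{thm: rigidity}. \qed

\end{document}
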